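# The fundamental diagram and the equilibria of the random exclusion process in continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blank showed that, in the synchronous exclusion process in continuum with bounded i.i.d. velocities, the limit points of the average velocity depend only on the density. For every non-constant velocity law we show that the limit exists and is a strictly concave function of the mean gap, except in a trivial jammed phase. At every density outside that phase there is exactly one translation-invariant equilibrium, and every configuration of that density converges to it locally in total variation. The main step is a short proof that planar directed first-passage percolation with bounded i.i.d. edge weights has a differentiable limit shape.

## 1. Introduction

A *configuration* is a nondecreasing real sequence $x=(x_i)_{i\in\mathbb Z}$. Blank's process with weak normalization [1] is

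$$x_i^{t+1}=\min\{x_i^t+v_i^t,\ x_{i+1}^t\}.\tag{1.1}$$

The velocities $v_i^t$ are i.i.d. copies of a non-constant variable $v\in[0,M]$. Put $m=\operatorname{ess\,inf}v$. The gaps $\Delta_i=x_{i+1}-x_i$ evolve by

$$\Delta_i^{t+1}=(\Delta_i^t-v_i^t)^++\min\{\Delta_{i+1}^t,v_{i+1}^t\}.\tag{1.2}$$

A configuration has *spacing* $g$ if $x_i/i\to g$ as $i\to+\infty$. Particles of radius $r$ and density $\rho$ reduce to (1.1) with $g=1/\rho-2r$, as explained in [1].

An *equilibrium of spacing $g$* is a law of the gap sequence which is invariant under the index shift and under the dynamics, has integrable gaps, and has spacing $g$ almost surely.

### Previous results

Blank's main theorem [1, Theorems 4.1 and 6.1] says that the set of limit points of $x_i^t/t$ depends only on the density. In [1, §7.6] he conjectures that the limit exists and is deterministic. He also conjectures existence and uniqueness of the translation-invariant stationary measure for every non-constant velocity law. He later found the velocity and invariant measures for laws on two points $\{0,M\}$ [2], and studied unique ergodicity on a finite circle [3].

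The recursion (1.1) is that of *strict-weak* directed first-passage percolation, which is solvable for a few special laws (Seppäläinen [4], Martin [5]). For general directed edge weights, McKeown [6] proves a shape theorem and constructs Busemann functions. The full form of his result assumes that the limit shape is differentiable and strictly convex, which he notes is unproved beyond the solvable cases. Compactness arguments of the type in [7, 8] give equilibria only at spacings that are not interior to a linear piece of the velocity function. These linear pieces correspond to corners of the limit shape.

Corners were recently excluded in two related models. OpenAI [9] treated undirected first-passage percolation with Gamma weights, and proved strict convexity for exponential weights. Janjigian, Rassoul-Agha and Seppäläinen [10] adapted the differentiability proof to directed last-passage percolation with general i.i.d. *vertex* weights, under moment assumptions. Neither theorem covers (1.1) or general directed edge weights.

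### New results

**Theorem 1.** *For every non-constant velocity law on $[0,M]$ there is a deterministic function $F$ with the following properties.*

*(a) Almost surely, $x_i^t/t\to F(g)$ simultaneously for all $i$, all $g\ge0$ and all initial configurations of spacing $g$.*

*(b) $F(g)=g$ on $[0,m]$. On $[m,\infty)$, $F$ is strictly increasing and strictly concave, and $F(g)\to\mathbb Ev$ as $g\to\infty$.*

*(c) For every $g\ge m$ there is exactly one equilibrium $\nu_g$ of spacing $g$. Its stationary gap process is a factor of the i.i.d. velocities, hence mixing in index and in time. For $0<g<m$ the equilibria are exactly the shift-invariant laws on $[0,m]^{\mathbb Z}$ of spacing $g$, so uniqueness fails.*

*(d) Let $g>m$, and let $x,y$ be any configurations of spacing $g$, driven by the same velocities. For every $k$,*
$$\mathbb P\big(\Delta_i^t(x)=\Delta_i^t(y)\text{ for all }|i|\le k\big)\longrightarrow1 .$$
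*The law of $(\Delta_i^t(x))_{|i|\le k}$ converges in total variation to the corresponding marginal of $\nu_g$.*

This settles both conjectures for (1.1), with the exact range in which uniqueness holds. Part (a) can also be derived from the shape theorem. The main content is (b)–(d), which rest on the next result.

**Theorem 2.** *Consider first-passage percolation along up-right paths in $\mathbb Z^2$. Suppose that the pairs of weights on the two edges entering each vertex are bounded and i.i.d., with arbitrary dependence within a pair. Then the time constant is differentiable on the open quadrant.*

This covers independent edge weights and the strict-weak model. Equal weights within each pair give the bounded case of [10].

As in [9, 10], we assume a corner and study crossings of thin strips at several scales. The proof in [10] uses a change of measure, coarse-grained oriented percolation and the van den Berg–Kesten inequality. We use instead the equilibria at the two sides of the supposed corner. They force independent adjacent strips to have nearly equal crossing costs, so these costs are nearly deterministic.

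Finally, allow i.i.d. velocities in $[-M,M]$, with Blank's collision rule $\mathcal N_{w,c}$ [1, §6]. A particle with $v_i=0$ stays put, and otherwise its displacement is

$$v_i\min\Big\{1,\frac{\Delta_i}{v_i+v_{i+1}^-}\Big\}\ \text{ if }v_i>0,\qquad v_i\min\Big\{1,\frac{\Delta_{i-1}}{|v_i|+v_{i-1}^+}\Big\}\ \text{ if }v_i<0.\tag{1.3}$$

**Theorem 3.** *For (1.3) there is a deterministic $1$-Lipschitz function $F$ such that, almost surely, $x_i^t/t\to F(g)$ whenever $x_j^0/j\to g$ as $|j|\to\infty$.*

We do not treat strong normalization or unbounded weights, and we do not prove that $F$ is differentiable.

## 2. The law of large numbers

We combine concentration with approximate additivity, in the spirit of Garnier and Ziliotto [11].

Let $\Phi_0,\Phi_1,\dots$ be i.i.d. random maps with a law invariant under index shifts. They act either on all real sequences or on nondecreasing sequences, in which case $g\geq 0$ below. Put $x^{t+1}=\Phi_tx^t$, and assume:

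- **(H1)** $(\Phi_tx)_i-(\Phi_ty)_i\le\max_{|j-i|\le1}(x_j-y_j)$.
- **(H2)** For fixed $x$ and $i$, any two realizations of $(\Phi_tx)_i$ differ by at most $2M$.

Let $u^t$ be the solution with $u_i^0=gi$, and put $e_t=\mathbb Eu_0^t$. By (H1) the maps commute with adding constants, so $u_i^t-gi$ has the law of $u_0^t$.

**Proposition 4.** *There are a $1$-Lipschitz function $F$ and a constant $A=A(M)$ such that, for $t\ge1$,*

$$|e_t-tF(g)|\le A\sqrt{t\log 2t},\qquad \mathbb P(|u_i^t-gi-e_t|>\lambda)\le2e^{-\lambda^2/(2M^2t)}.\tag{2.1}$$

*Almost surely, $x_i^t/t\to F(g)$ for all $i,g$ and all $x^0$ with $x_j^0/j\to g$ as $|j|\to\infty$. If (H1) holds with the maximum over $j\in\{i,i+1\}$, only $j\to+\infty$ is needed.*

*Proof.* Changing one map changes $u_i^t$ by at most $2M$. By the bounded differences inequality, $u_i^t$ is sub-Gaussian with variance proxy $M^2t$. This gives the tail bound.

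Compare $u^t$ with the sequence $gi+e_t$ during $s$ further steps. By (H1),
$$|e_{t+s}-e_t-e_s|\le\mathbb E\max_{|i|\le s}|u_i^t-gi-e_t|\le M\sqrt{2t\log(4s+2)}.$$
Taking $s=t$ and telescoping shows that $\bar e_t=\lim_k2^{-k}e_{2^kt}$ exists, with $|\bar e_t-e_t|\le A\sqrt{t\log2t}$. The same inequality at $2^kt,2^ks$ shows that $\bar e$ is additive. Hence $\bar e_t=tF(g)$.

By (H1), $F$ is $1$-Lipschitz. By Borel–Cantelli, almost surely $u_i^t/t\to F(g)$ for all $i$ and all rational $g$. The remaining claims follow by rational approximation from $|x_i^t-u_i^t|\le\max_{|j-i|\le t}|x_j^0-gj|$, or from its one-sided version. ∎

The recursion (1.1) satisfies (H2) and the one-sided form of (H1). This proves Theorem 1(a).

The rule (1.3) preserves order and moves each particle by at most $M$. The new position of a moving particle is the minimum or the maximum of $x_i+v_i$ and a convex combination of $x_i$ with a neighbour. The choice and the coefficients depend only on the velocities. So (H1) and (H2) hold, which proves Theorem 3.

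## 3. Paths and a first supply of equilibria

In Sections 3 and 4 we study, on all real sequences, the recursion

$$x_i^{t+1}=\min\{x_i^t+v_i^t,\ x_{i+1}^t+w_i^t\}.\tag{3.1}$$

The pairs $(v_i^t,w_i^t)\in[0,M]^2$, $(i,t)\in\mathbb Z^2$, are i.i.d., and $v$ is non-constant. Blank's process is the case $w=0$. Proposition 4 defines $F$ on $\mathbb R$.

A *path* $\pi=(\pi_s,\dots,\pi_t)$ visits the sites $(\pi_r,r)$ using two kinds of steps:

- a *hold* $(i,r)\to(i,r+1)$, of weight $v_i^r$;
- a *jump* $(i+1,r)\to(i,r+1)$, of weight $w_i^r$.

Write $T(\pi)$ for the total weight, $J(\pi)$ for the number of jumps and $|\pi|=t-s$. Two paths that exchange order must share a site. Iterating (3.1) gives

$$x_i^t=\min\{x^s_{\pi_s}+T(\pi):\pi_t=i\}.\tag{3.2}$$

In particular $u_0^t=\min(T+gJ)$. Thus $F$ is concave and

$$\min(0,g)\le F(g)\le\min(\mathbb Ev,\ \mathbb Ew+g).\tag{3.3}$$

**Lemma 5.** *$F(g)<\mathbb Ev$ for all $g$, and $F(g)\to\mathbb Ev$ as $g\to\infty$. If $w=0$, then $F(g)=g$ for $g\le m$ and $F(g)<g$ for $g>m$.*

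*Proof.* Compare a jump followed by $n$ holds with $n$ holds followed by a jump. The two paths have the same endpoints, and their total hold weights $\Sigma,\Sigma'$ are independent. Concatenating the better choices gives
$$(n+1)F(g)\le g+M+n\,\mathbb Ev-\tfrac12\mathbb E|\Sigma-\Sigma'|.$$
Since $\mathbb E|\Sigma-\Sigma'|\to\infty$, we get $F(g)<\mathbb Ev$.

If $g\ge Mt$, the path without jumps is optimal for $u_0^t$, so $e_t=t\,\mathbb Ev$. Now (2.1) gives the limit at infinity.

Let $w=0$. If $g\le m$, jumping at every step is optimal. If $g>m$, choosing the cheaper step backwards in time gives $F(g)\le\mathbb E\min(v,g)<g$. ∎

Define the *reduced cost*, which is additive under concatenation, by
$$C_g(\pi)=T(\pi)+gJ(\pi)-F(g)|\pi|.$$
Let $R_g(z,j)$ be its minimum over $j$-step paths starting at the site $z$.

**Lemma 6.** *Fix $g$. Uniformly over sets $Q$ of at most $\ell^3$ sites, with probability tending to $1$ as $\ell\to\infty$,*
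$$|R_g(z,j)|\le\ell^{3/5}\quad\text{for all }z\in Q,\ j\le\ell .$$
*The same holds for minima over paths ending at $z$.*

*Proof.* For paths ending at $z$, use (2.1) and a union bound.

The reflection $(i,t)\mapsto(-i,-t)$ maps paths, read backwards, to paths, and it preserves $J$. The reflected weights satisfy the hypotheses of Section 2. So the estimate holds for paths starting at $z$, with some constant $F^*(g)$ in place of $F(g)$. A $j$-step path with a given end has $j+1$ possible starts, and conversely. The two estimates therefore force $F^*(g)=F(g)$. ∎

For $\theta\in(0,1)$, let $\Lambda(\theta)$ be the set of maximizers of $h\mapsto F(h)-\theta h$. By (3.3) it is a nonempty compact interval. The next lemma is the familiar construction at extreme points; compare [7, 8].

**Lemma 7.** *If $g$ is an endpoint of $\Lambda(\theta)$, there is an equilibrium of spacing $g$. If $w=0$ and $g\ge m$, its gaps can be taken to be at least $m$. In any equilibrium of any spacing $g$, the mean displacement per step is $F(g)$.*

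*Proof.* Put $f(d)=\mathbb E\min(v,d+w)$. Consider any gap law $\nu$ that is shift-invariant, stationary in time and integrable. It has a possibly random spacing $G$, with $\mathbb EG=\mathbb E_\nu\Delta_0$. The displacements of particle $0$ form a stationary integrable sequence, and their averages tend to $F(G)$ by Proposition 4. Hence

$$\mathbb E_\nu f(\Delta_0)=\mathbb EF(G).\tag{3.4}$$

This proves the last assertion.

Let $\nu^{(n)}$ be the average of the gap laws of $u^0,\dots,u^{n-1}$. It is shift-invariant and has mean gap $g$. The continuous function $\psi(d)=\theta d-f(d)$ satisfies
$$\psi(d)\ge\min(\theta,1-\theta)|d|-M,\qquad \mathbb E_{\nu^{(n)}}\psi(\Delta_0)=\theta g-e_n/n\to\theta g-F(g).$$
So the laws $\nu^{(n)}$ are tight. The gap update is local and continuous, so a subsequential limit $\nu$ is stationary in time as well as shift-invariant. By Fatou's lemma its gaps are integrable, and with (3.4),
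$$\mathbb E[\theta G-F(G)]=\mathbb E_\nu\psi(\Delta_0)\le\theta g-F(g).$$
Since $g\in\Lambda(\theta)$, equality holds and $G\in\Lambda(\theta)$ almost surely.

Equality in Fatou's lemma makes $\psi(\Delta_0)$, and hence $\Delta_0$, uniformly integrable along the subsequence. Thus $\mathbb EG=g$. As $g$ is an endpoint, $G=g$ almost surely. Finally, (1.2) preserves the condition that all gaps are at least $m$. ∎

## 4. There are no linear pieces

**Proposition 8.** *For every $\theta\in(0,1)$, $\Lambda(\theta)$ is a single point.*

Suppose that $\Lambda(\theta)=[a,b]$ with $a<b$. Put $c=(a+b)/2$, $\kappa=(b-a)/2$ and $C=C_c$. In this section $A$ denotes varying constants that depend only on $\theta$ and the weight law.

The transverse coordinate of a site is $Y(i,t)=i+\theta t$. Its change along a path is $D(\pi)=\theta|\pi|-J(\pi)$. For $g\in[a,b]$ and $h\in\mathbb R$,

$$C_g(\pi)=C_h(\pi)+(h-g)D(\pi)-\gamma_h|\pi|,\tag{4.1}$$

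where $\gamma_h=F(c)+\theta(h-c)-F(h)$ vanishes on $[a,b]$ and is positive elsewhere. In particular,

$$C=\tfrac12(C_a+C_b)=\min(C_a,C_b)+\kappa|D|.\tag{4.2}$$

For a closed interval $I$ of length $|I|\ge1$, let $S_I$ be the strip of sites with $Y\in I$. From each of its sites at least one step stays in the strip. Let $Z_I^g(s,t)$ be the minimum of $C_g$ over paths in $S_I$ from time $s$ to time $t$, with both endpoints free. It is superadditive in time.

We will use the following observation.

**(T)** If $|I'|\ge|I|+1$, then for any times $s,s'$ some lattice translation takes time $s$ to time $s'$ and maps $S_I$ into $S_{I'}$.

For a positive integer $W$, call a path *$W$-cheap* if each of its subpaths has $C\le W$. Define
$$p(W,n)=\sup_{|I|=W}\mathbb P(S_I\text{ contains a }W\text{-cheap path from time }0\text{ to time }n),$$
$$N(W)=\sup\{n:p(W,n)>1/2\}.$$

### Step 1. For all large $W$, $\ W^{3/2}\le N(W)<\infty$.

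Let $(v^*,w^*)$ maximize $(1-\theta)v+\theta w$ over the support of the weight law. By (3.3) and Lemma 5,
$$\beta:=(1-\theta)v^*+\theta(w^*+c)-F(c)>0.$$
Suppose that, during $\ell$ steps, all weight pairs in a strip of width $W$ are coordinatewise within $\beta/2$ of $(v^*,w^*)$. Any crossing has $|J-\theta\ell|\le W$, so its cost is at least $\beta\ell/2-AW$. For a large fixed $\ell$ this exceeds $W$. The event has probability at least some $q>0$, uniformly in the position of the strip and the starting time. Thus $p(W,j\ell)\le(1-q)^j$, and $N(W)<\infty$.

For the lower bound, put $n=\lceil W^{3/2}\rceil$ and $\xi=n^{3/5}=o(W)$. Apply Lemma 6, for $g=a,b,c$, to the sites reachable from the origin within $n$ steps. On the resulting event, a $C$-optimal $n$-step path from the origin has $C\le\xi$, and each of its subpaths has $C_a,C_b,C\ge-\xi$. So each subpath has $C\le3\xi$, and $\kappa|D|\le4\xi$ by (4.2). The path is therefore $W$-cheap and lies in $S_{[-W/2,W/2]}$.

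### Step 2. An upper bound for the mean crossing cost

We claim that for large integers $U$, for $|I|\ge U+2$ and for $g\in[a,b]$,

$$\mathbb EZ_I^g(s,t)\le\frac{AU(t-s)}{N(U)}.\tag{4.3}$$

Put $I_0=[0,U+1]$ and $Z=Z^c_{I_0}$. We first show that

$$Z(r,t)\le Z(r,s)+Z(s,t)+AU\qquad(r\le s\le t).\tag{4.4}$$

Let $\pi$ and $\sigma$ be optimal on $[r,s]$ and $[s,t]$. Continue $\pi$ by holds if $\pi_s<\sigma_s$, and by jumps if $\pi_s>\sigma_s$, until it meets $\sigma$ or reaches time $t$. After a meeting, follow $\sigma$. The connecting part stays in the strip and has at most $(U+1)/\min(\theta,1-\theta)$ steps. Each step has bounded cost, so (4.4) follows.

Define stopping times by $\tau_0=0$ and $\tau_{j+1}=\inf\{t>\tau_j:Z(\tau_j,t)>U\}$. Then $Z(\tau_j,t)\le U+A$ for $\tau_j\le t\le\tau_{j+1}$. By (T) and the definition of $N(U)$, given the weights before a finite $\tau_j$, we have $\tau_{j+1}>\tau_j+N(U)$ with probability at least $1/2$. Hence any $N(U)$ consecutive times contain on average at most two of the $\tau_j$. With (4.4) this gives
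$$\mathbb EZ(0,t)\le AU\big(t/N(U)+1\big).$$
Finally, put $n=t-s$. By (T), superadditivity and (4.1),
$$k\,\mathbb EZ_I^g(s,t)\le\sum_{j=0}^{k-1}\mathbb EZ_{I_0}^g(jn,(j+1)n)\le\mathbb EZ(0,kn)+\kappa(U+1).$$
Divide by $k$ and let $k\to\infty$ to obtain (4.3).

### Step 3. Equilibria force concentration

We claim that there is a nondecreasing function $\omega(L)=o(L)$ such that, for $U$ and $I$ as in Step 2 and $g\in\{a,b,c\}$,

$$\mathbb E|Z_I^g(s,t)|\le\frac{AU(t-s)}{N(U)}+\omega(|I|).\tag{4.5}$$

The essential point is that $\omega$ does not depend on the duration $t-s$.

Let $g\in\{a,b\}$. At time $s$, start the equilibrium of Lemma 7 with $x_0^s=0$, independently of the weights. The field
$$H(i,r)=x_i^r-gi-F(g)(r-s)$$
has mean zero. By (3.2), every path from time $s$ to time $t$ satisfies
$$C_g(\pi)\ge H(\pi_t,t)-H(\pi_s,s).$$
On each of the two end slices of $S_I$, compare $H$ with its value at the leftmost site. The gaps have the same law at both times, so

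$$\mathbb EZ_I^g(s,t)\ge-2\omega_0(|I|),\qquad \omega_0(L):=\mathbb E\max_{0\le j\le L}\Big|\sum_{i=0}^{j-1}(\Delta_i-g)\Big|.\tag{4.6}$$

The maximum divided by $L$ tends to zero almost surely. It is dominated by averages of $|\Delta_i-g|$, which are uniformly integrable. Hence $\omega_0(L)=o(L)$.

Let $I'=I+\lfloor|I|\rfloor+1$. The strips $S_I$ and $S_{I'}$ are disjoint translates, so $X=Z_I^g(s,t)$ and $X'=Z_{I'}^g(s,t)$ are i.i.d. Applying (4.6) to the convex hull of $I\cup I'$ gives
$$\mathbb E\min(X,X')\ge-2\omega_0(2|I|+1).$$
By independence and Jensen's inequality,
$$\mathbb E|X|\le|\mathbb EX|+\mathbb E|X-X'|=|\mathbb EX|+2\,\mathbb EX-2\,\mathbb E\min(X,X').$$
Together with (4.3) and (4.6), this proves (4.5) for $g=a,b$.

For $g=c$, (4.2) gives $Z_I^c\ge(Z_I^a+Z_I^b)/2$. Thus $\mathbb E|Z_I^c|\le\mathbb EZ_I^c+\mathbb E|Z_I^a|+\mathbb E|Z_I^b|$, and (4.5) follows again.

### Step 4. Choice of scales

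Fix a large integer $k$ and put $K=k^8$. There are infinitely many $W$ with
$$N(KW)\ge k^{10}N(W).$$
Otherwise, for some large $W_0$, we would have $N(K^jW_0)\le k^{10j}N(W_0)<\infty$ for all $j$. But Step 1 gives $N(K^jW_0)\ge k^{12j}$.

From now on $W\to\infty$ through such values, with $k$ fixed. The terms $o(\cdot)$ and $O(\cdot)$ may depend on $k$, but $A$ does not. Put
$$n=k(N(W)+1),\qquad L=KW+2,\qquad I=[0,L],\qquad \delta=\min(1/3,\kappa/12).$$
By (4.5) with $U=KW$, for $g\in\{a,b,c\}$,

$$\mathbb E|Z_{I'}^g(s,t)|\le AW/k+o(W)\quad\text{if }t-s\le2n\text{ and }L\le|I'|=O(W).\tag{4.7}$$

### Step 5. A maximal inequality

We claim that for $g\in\{a,b\}$,

$$\mathbb P\Big(\min_{0\le r\le n}Z_I^g(0,r)<-\delta W\Big)+\mathbb P\Big(\min_{0\le r\le n}Z_I^g(r,n)<-\delta W\Big)\le\frac Ak+o(1).\tag{4.8}$$

The idea is that a path of very negative cost can be extended cheaply to a fixed time, where (4.7) applies.

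Let $\varepsilon=1$ if $g=b$, and $\varepsilon=-1$ if $g=a$. Put
$$\eta=\frac{\delta}{40K},\qquad h=g+\varepsilon\eta,\qquad \ell=\lceil4\eta L/\gamma_h\rceil,$$
$$I_1=I+\varepsilon L,\qquad I^*=[-L-\ell,\,2L+\ell].$$
Here $\gamma_h>0$ because $h\notin[a,b]$. We have $5\eta L\le\delta W/4$. Also $\ell$ is of exact order $W$, so $\ell\le n$ for large $W$ by Step 1.

For $0\le r\le n$, let $\mathcal E_r$ be the event that both of the following hold:

- $Z_{I_1}^g(r,2n)\le\delta W/4$;
- $|R_g(z,j)|\le\eta L$ and $|R_h(z,j)|\le\eta L$ for all $j\le\ell$ and all $z\in S_{I^*}$ with time in $[r,r+\ell]$.

This event depends only on the weights with time index at least $r$. By (4.7) and Lemma 6, $\mathbb P(\mathcal E_r)\ge1/2$ for all $r$, once $k$ and then $W$ are large.

*On $\mathcal E_r$, every site $z\in S_I$ at time $r$ is joined to time $2n$ by a path in $S_{I^*}$ with $C_g\le\delta W/2$.*

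To see this, let $\alpha$ attain $R_h(z,\ell)$ and let $\sigma$ attain $Z_{I_1}^g(r,2n)$. Both lie in $S_{I^*}$. By (4.1),
$$\varepsilon\eta D(\alpha)=C_g(\alpha)-C_h(\alpha)+\gamma_h\ell\ge2\eta L.$$
So $\alpha$ crosses the strip $S_{I_1}$ from one side to the other, and meets $\sigma$.

Let $\alpha'$ be the part of $\alpha$ before a meeting. The rest of $\alpha$ has $C_h\ge-\eta L$, so $C_h(\alpha')\le2\eta L$. Also $|D(\alpha')|\le2L$, so (4.1) gives $C_g(\alpha')\le4\eta L$. The part of $\sigma$ before the meeting has $C_g\ge-\eta L$, so the remainder of $\sigma$ has $C_g\le\delta W/4+\eta L$. Concatenating $\alpha'$ with that remainder gives the required path.

Now let $\tau$ be the first $r$ with $Z_I^g(0,r)<-\delta W$. The events $\{\tau=r\}$ and $\mathcal E_r$ are independent. On their intersection, $Z_{I^*}^g(0,2n)<-\delta W/2$. Summing over $r\le n$ and using (4.7),
$$\mathbb P(\tau\le n)\le2\,\mathbb P\big(Z_{I^*}^g(0,2n)<-\delta W/2\big)\le A/k+o(1).$$

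This argument used only (4.1), (4.7), Lemma 6 and the independence of different time layers. It did not depend on the position of $I$ or the starting time. All these facts are preserved by the reflection $(i,t)\mapsto(-i,-t)$, which therefore gives the bound on the second term of (4.8).

### Step 6. The contradiction

By (4.7) and (4.8), with probability at least $1-A/k-o(1)$, we have $Z_I^c(0,n)\le\delta W$ and neither event in (4.8) occurs. Suppose this happens, and let $\pi$ attain $Z_I^c(0,n)$.

Every initial or final segment of $\pi$ has $C_a,C_b\ge-\delta W$, and hence $C\ge-\delta W$. So every subpath has $C\le3\delta W\le W$, and $\pi$ is $W$-cheap.

Every initial segment has $C\le2\delta W$. By (4.2) it has $|D|\le3\delta W/\kappa\le W/4$. Thus, for $W>4$, the path $\pi$ lies in one of the $2K+1$ strips
$$S_{[jW/2,\ jW/2+W]},\qquad 0\le j\le2K.$$

Divide $[0,n]$ into $k$ blocks of $N(W)+1$ steps. In a given strip of width $W$, each block contains a $W$-cheap crossing with probability at most $1/2$, independently of the other blocks. Therefore
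$$1-A/k-o(1)\le(2k^8+1)2^{-k}.$$
Letting $W\to\infty$ gives a contradiction if $k$ was chosen large enough. Proposition 8 is proved. ∎

**Proof of Theorem 2.** If both weights are constant, the time constant $\mu$ is linear. Otherwise, after adding a constant and possibly exchanging the axes, the map $(i,t)\mapsto(t+i,-i)$ identifies the model with (3.1).

The shape theorem [6, §2.1] says that the passage time to $z\in\mathbb Z_{\ge0}^2$ is almost surely $\mu(z)+o(|z|)$, uniformly in direction. Here $\mu$ is continuous, convex and homogeneous. Hence
$$F(g)=\min_{0\le\theta\le1}\{\mu(1-\theta,\theta)+g\theta\}.$$
A corner at $\theta\in(0,1)$ would make $\theta$ a minimizer for a nontrivial interval of values of $g$. That interval would lie in $\Lambda(\theta)$, contrary to Proposition 8. ∎

## 5. Proof of Theorem 1(b)–(d)

From now on $w=0$.

### Strict concavity and existence

Let $g>m$ and let $\theta$ be a supergradient of $F$ at $g$. By Lemma 5,
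$$0<\theta\le\frac{F(g)-F(m)}{g-m}<1.$$
Proposition 8 gives $\Lambda(\theta)=\{g\}$. With Lemma 5, this proves (b). Lemma 7 now supplies an equilibrium $\nu_g$, with gaps at least $m$, for every $g>m$.

### Uniqueness

Strict concavity makes the standard path-crossing comparison (see [8]) available for every pair of spacings.

**Lemma 9.** *Almost surely, whenever $x,y$ have spacings $g,g'$ with $m\le g<g'$, for each $i$ we have $\Delta_i^t(x)\le\Delta_i^t(y)$ for all large $t$.*

*Proof.* Let $\pi$ and $\sigma$ be optimal in (3.2), from time $0$, for $x_i^t$ and $y_{i+1}^t$. Fix $h\in(g,g')$, and use these paths as competitors for the initial configuration $j\mapsto hj$. By part (a),
$$tF(h)\le tF(g)+(h-g)\pi_0+o(t),\qquad tF(h)\le tF(g')-(g'-h)\sigma_0+o(t).$$
Strict concavity gives
$$\frac{F(h)-F(g)}{h-g}>\frac{F(g')-F(h)}{g'-h},$$
so $\pi_0>\sigma_0$ for large $t$. Since $\pi_t<\sigma_t$, the paths meet. Exchanging their final segments gives $x_{i+1}^t+y_i^t\le x_i^t+y_{i+1}^t$. ∎

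Let $x,y$ be possibly random configurations of spacing $g>m$. For $0<\epsilon<g-m$, run equilibria $X^\pm$ of spacings $g\pm\epsilon$ with the same velocities. The variables
$$B_t=\Delta_i^t(X^+)-\Delta_i^t(X^-)$$
are uniformly integrable with mean $2\epsilon$. By Lemma 9, eventually $|\Delta_i^t(x)-\Delta_i^t(y)|\le B_t$. In particular $B_t$ is eventually nonnegative, so $\mathbb E|B_t|\to2\epsilon$. Since $\epsilon$ is arbitrary,

$$\Delta_i^t(x)-\Delta_i^t(y)\to0\quad\text{in probability}.\tag{5.1}$$

Applied to two equilibria, this proves uniqueness for $g>m$.

Extend the stationary process of gaps and velocities to all $t\in\mathbb Z$. By (5.1), its gaps at time $t$ are the limits in probability, as $s\to-\infty$, of the gaps obtained from the configuration $j\mapsto gj$ at time $s$. These limits, which we call $\Gamma_i^t(g)$, are therefore equivariant functions of the velocities before time $t$. This proves the factor assertion.

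The fields $\Gamma(g)$ are jointly stationary and solve (1.2). They are nondecreasing in $g$, because (1.2) is monotone in the gaps.

Now let $g\le m$. In any equilibrium of spacing $g$,
$$\mathbb E\min(\Delta_0,v)=F(g)=g=\mathbb E\Delta_0 .$$
Since $v$ is independent of $\Delta_0$, this forces $\Delta_0\le m$. Conversely, on $[0,m]^{\mathbb Z}$ the recursion (1.2) is just the index shift. For $g=m$ all gaps must equal $m$. This completes (c).

### Exact coupling

**Lemma 10.** *For $g>m$, $\ \mathbb P(\Gamma_0^0(g')\ne\Gamma_0^0(g))\to0$ as $g'\to g$.*

*Proof.* Write $\Gamma=\Gamma(g)$. We first show that

$$\mathbb P(v=m)>0\quad\text{or}\quad\Gamma_0^0>m\ \text{ almost surely}.\tag{5.2}$$

Suppose that $v>m$ almost surely. By (1.2), $\Gamma_0^1=m$ forces $\Gamma_1^0=m$ and $\Gamma_0^0\le v_0^0$. Since $\mathbb P(\Gamma_0^1=m)=\mathbb P(\Gamma_1^0=m)$, we have $\Gamma_0^0\le v_0^0$ almost surely on $\{\Gamma_1^0=m\}$. By independence, $\Gamma_0^0=m$ on that event. The event is therefore shift-invariant up to a null set, and on it the spacing is $m\neq g$. So it is null, which proves (5.2).

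Fix a strictly monotone sequence $g_j\to g$ in $(m,\infty)$. By monotonicity and convergence of the means, $\Gamma(g_j)\to\Gamma$ coordinatewise almost surely. Let $\underline\Delta\le\overline\Delta$ be the smaller and the larger of $\Gamma$ and $\Gamma(g_j)$; we suppress $j$ from the notation.

Split the discrepancy $d=\overline\Delta-\underline\Delta$ into a part that stays and a part that moves:
$$p=(\overline\Delta-v)^+-(\underline\Delta-v)^+,\qquad q=\min(\overline\Delta,v)-\min(\underline\Delta,v).$$
Both are nonnegative, and
$$d_i^t=p_i^t+q_i^t,\qquad d_i^{t+1}=p_i^t+q_{i+1}^t .$$
Stationarity and inclusion–exclusion show that discrepancies merge as often as they split:

$$\mathbb P(p_0^0>0,\ q_1^0>0)=\mathbb P(p_0^0>0,\ q_0^0>0)=\mathbb P(\underline\Delta{}_0^0<v_0^0<\overline\Delta{}_0^0).\tag{5.3}$$

This tends to $0$ as $j\to\infty$, because the open intervals on the right have one fixed endpoint and decrease to the empty set.

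The events $\{d_i^0>0\}$ decrease with $j$. Let $E_i$ be their intersection. It suffices to prove $\mathbb P(E_0)=0$, so suppose otherwise. By Poincaré recurrence there are $k\ge1$ and $B<\infty$ such that
$$E=E_0\cap E_k\cap\Big\{\sum_{i=1}^k\overline\Delta{}_i^0\le B\text{ for all }j\Big\}$$
has positive probability. This event is determined by the velocities at negative times.

Choose $v'<v''$ with $\mathbb P(v\le v')>0$ and $\mathbb P(v\ge v'')>0$. Choose $n>k$ with $(n-k)(v''-v')>B$. By (5.2), with positive probability $E$ occurs together with
$$v_1^t,\dots,v_k^t\ge v''\ \text{ and }\ v_{k+1}^t\le v'\quad(0\le t<n),\qquad \sum_{t=0}^{n-1}(v_0^t-m)\le\tfrac12(\Gamma_0^0-m).$$
This event does not depend on $j$. We show that on it a merger occurs for every $j$.

*The discrepancy at $0$ persists.* We have $\overline\Delta{}_0^0\ge\Gamma_0^0$ and $\overline\Delta{}_0^0>\underline\Delta{}_0^0\ge m$. So the last sum is strictly smaller than $\overline\Delta{}_0^0-m$. By (1.2), $\overline\Delta{}_0^{t+1}\ge\overline\Delta{}_0^t-v_0^t+m$. Hence $\overline\Delta{}_0^t>v_0^t$ for all $t<n$, and by induction $p_0^t>0$ for all $t<n$.

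*Another discrepancy arrives.* Let $\underline x$ and $\overline x$ be the corresponding configurations, with particle $1$ initially at $0$. In (3.2) for $\overline x_1^n$, a path starting at an index in $[1,k]$ has value at least $(n-k)v''$. The path that holds $n-k$ times at $k+1$ and then jumps $k$ times has value at most $B+(n-k)v'$. So an optimal path starts at some $l>k$.

At that index, $\overline x_l^0-\underline x_l^0\ge d_k^0>0$. Using the same path for $\underline x$, we get
$$\sum_{t=0}^{n-1}q_1^t=\overline x_1^n-\underline x_1^n>0 .$$

Thus $p_0^t>0$ and $q_1^t>0$ for some $t<n$. By stationarity, the left side of (5.3) is bounded below by a positive constant independent of $j$. This is a contradiction. ∎

Let $x$ have spacing $g>m$. By Lemma 9, $\Delta_i^t(x)$ eventually lies between $\Gamma_i^t(g-\epsilon)$ and $\Gamma_i^t(g+\epsilon)$, as does $\Gamma_i^t(g)$. Hence
$$\limsup_{t\to\infty}\mathbb P\big(\Delta_i^t(x)\ne\Gamma_i^t(g)\big)\le\mathbb P\big(\Gamma_0^0(g-\epsilon)\ne\Gamma_0^0(g+\epsilon)\big).$$
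By Lemma 10 the right side tends to $0$ with $\epsilon$. A union bound over $|i|\le k$ proves both assertions of (d). Theorem 1 is proved. ∎

## 6. Relation to Blank's formulation

**Invariant measures on the line.** Consider a translation-invariant random set of particles, with multiplicities allowed and with almost sure density $\rho\in(0,\infty)$. Number the particles in order, and define the Palm gap law by
$$\nu(\varphi)=\frac1{\rho L}\,\mathbb E\sum_{i:\,x_i\in[0,L)}\varphi\big((\Delta_{i+j})_{j\in\mathbb Z}\big).$$
This does not depend on $L$. By Palm inversion [12, Chapter 1], with multiplicities treated as marks, it gives a bijection onto the shift-invariant gap laws of spacing $1/\rho-2r$.

The bijection commutes with the dynamics. Indeed, particles move by at most $M$, so for bounded $\varphi$, selecting the particles before or after a step changes the formula by $O(1/L)$.

Consequently there is exactly one translation-invariant stationary measure of density $\rho$ whenever $1/\rho-2r\ge m$. There are uncountably many when $0<1/\rho-2r<m$.

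**Lattice systems.** If $v$ is integer-valued, apply (d) to $x_i=\lfloor gi\rfloor$. This shows that $\nu_g$ is carried by integer gaps for $g>m$. Theorem 1 therefore covers the parallel-update lattice exclusion process with any bounded non-constant law of jump lengths.

**Couplings.** Part (d) gives equal velocities to particles with equal labels. Blank also asks about a different coupling, which pairs particles by position. We make no claim about that coupling.
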